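\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mypar}[1]{\vspace{0.1in}\noindent{\bf #1.}}

\title{A short proof of the error exponent bound for detecting random walks with heterogeneous sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\mypar{Abstract} A random walk moves on a finite graph and shifts, by a node-dependent amount, the mean of the Gaussian measurement at the node it occupies. Bajovi\'c, Moura and Vukobratovi\'c showed that the Neyman--Pearson error exponent for detecting the walk is at least the value of a finite-dimensional optimization problem. Their proof combines Slepian's lemma, an almost sure large deviations principle, Varadhan's lemma and uniform integrability. We prove the same theorem by analyzing one explicit test. The test runs a matched filter along every path and compares the output with a threshold set by the empirical entropy of that path. Both error probabilities are then controlled by the scalar Gaussian tail bound and a single counting inequality. We also give a short derivation of the convex form of the bound.

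\mypar{Keywords} Random walk, hypothesis testing, error exponent, scan test, Markov type, empirical entropy, union bound.

\section{Introduction}

Consider $N$ sensors placed at the nodes of a graph, each reporting one noisy number per time step. An agent may be moving through the graph according to a known Markov chain. If so, it adds a signal to the reading of the sensor at its current position, and the strength of this signal varies from sensor to sensor. From the readings alone, we must decide whether the agent is there.

The model covers intruder detection in sensor networks, as well as detection of a frequency hopping transmitter under frequency selective fading~\cite{Agaskar15,BMV}. When the probability of false alarm is held below a fixed level, performance is measured by the exponential rate $\zeta$ at which the smallest probability of a miss decays. This rate is determined by the Lyapunov exponent of a product of random matrices, for which no general formula is known. The main theorem of Bajovi\'c, Moura and Vukobratovi\'c~\cite[Theorem~8]{BMV} is a computable lower bound $\underline\zeta\le\zeta$. The purpose of this paper is to give it an elementary proof.

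\mypar{Related literature} Detection of a random walk in Gaussian noise goes back to Zigangirov~\cite{Zig77} and Burnashev~\cite{Burnashev81}. As reported in~\cite{BMV}, the condition that the signal-to-noise ratio (SNR) exceed twice the entropy of the walk already appears in~\cite{Zig77}. Agaskar and Lu~\cite{Agaskar15} bounded the error exponent on finite graphs with equal SNRs, and~\cite{BMV} extended their bound to unequal SNRs.

Both~\cite{Agaskar15} and~\cite{BMV} work with the likelihood ratio. They express $\zeta$ as a free energy, use Slepian's lemma to pass to a model in which different paths see independent noise, and compute the free energy of that model. In~\cite{BMV} this computation takes matching almost sure large deviations bounds for a sequence of random measures, a corresponding version of Varadhan's lemma, and uniform integrability. The same large deviations tools are used in~\cite{Bajovic17} for signals with random state durations. We are not aware of an earlier proof of the bound by another route.

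The closest work in method is that of Arias-Castro, Cand\`es, Helgason and Zeitouni~\cite[Section~3]{ACHZ}. They detect a path in a binary tree by comparing the largest path sum with a single threshold, and they control false alarms by a union bound and the Gaussian tail. A general sufficient condition for detection in terms of the number of candidate signals is given in~\cite{LPP}. Our other ingredients are also classical. Penalizing each candidate by its complexity is standard in estimation~\cite{BarronCover} and in multiscale testing~\cite{DumbgenSpokoiny}. Tests that accept the null hypothesis only on data typical for it go back to Hoeffding~\cite{Hoeffding}. The counting inequality that we use is the easy half of the method of Markov types~\cite{Davisson81,Csiszar98}.

\mypar{Contributions} We observe that a scan over paths attains the exponent $\underline\zeta$ once each path has its own threshold, determined by its empirical entropy. A union bound is valid however the paths overlap, so there are no correlations to remove and no auxiliary model to solve. The complete proof consists of Lemma~\ref{lemma-count} and the three steps of Subsection~\ref{subsec-proof}. It uses no result of~\cite{Agaskar15} or~\cite{BMV}, and it does not involve the likelihood ratio or Stein's lemma. Separately, we obtain the convex reformulation of $\underline\zeta$ given in~\cite[Section~VI]{BMV} by an intermediate value argument, in place of optimality conditions and an analysis of Perron eigenvalues. The bound and its convex form are due to~\cite{BMV}; our contribution is the proofs.

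\mypar{Paper organization} Section~\ref{sec-setup} describes the model, and Section~\ref{sec-types} collects the facts on Markov types. Section~\ref{sec-bound} states and proves the theorem. Section~\ref{sec-convexity} treats the convex form, and Section~\ref{sec-conclusion} concludes. The Appendix transfers the bound to the log-likelihood ratio.

\mypar{Notation} Logarithms are natural and $0\log0=0$. We write $x_+=\max\{x,0\}$ and $x_+^2=(x_+)^2$. The row sums of a matrix $\theta$ are $\overline\theta_i=\sum_j\theta_{ij}$. The indicator and the complement of an event $A$ are $1_A$ and $A^{\mathrm c}$, the Euclidean norm is $\|\cdot\|$, and $\mathcal N(m,\sigma^2)$ is the Gaussian law with mean $m$ and variance $\sigma^2$.

\section{Problem setup}
\label{sec-setup}

Let $S_1,S_2,\ldots$ be a Markov chain on $V=\{1,\ldots,N\}$ with an irreducible, aperiodic transition matrix $P$, started from its stationary distribution $\pi$. Let $W_{i,k}$, for $i\in V$ and $k\ge1$, be independent $\mathcal N(0,1)$ variables, independent of the chain. Fix real numbers $\beta_1,\ldots,\beta_N$. We observe $X_{i,k}$ for $i\in V$ and $1\le k\le t$, and test
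\begin{align*}
\mathcal H_0:&\quad X_{i,k}=W_{i,k},\\
\mathcal H_1:&\quad X_{i,k}=W_{i,k}+\beta_i1_{\{S_k=i\}}.
\end{align*}
Probabilities under the two hypotheses are written $\mathbb P_0$ and $\mathbb P_1$, and $\mathbb E_0$ is expectation under $\mathcal H_0$.

\mypar{Error exponent} For $\alpha\in(0,1)$, let $P^\alpha_{\mathrm{miss},t}$ be the infimum of $\mathbb P_1(\text{decide }\mathcal H_0)$ over all tests with $\mathbb P_0(\text{decide }\mathcal H_1)\le\alpha$. The error exponent is
\begin{equation}
\label{eq-zeta}
\zeta=\liminf_{t\to\infty}-\frac1t\log P^\alpha_{\mathrm{miss},t}.
\end{equation}
The lower limit is known to be a limit and not to depend on $\alpha$~\cite[Section~II]{BMV}, so this is the exponent studied there. We need neither fact.

\mypar{Gaussian tail} The Chernoff bound for a standard Gaussian variable $Z$ reads $\mathbb P(Z\ge z)\le e^{-z_+^2/2}$. We use it in the following scaling: if $r>0$ and $U\sim\mathcal N(0,2tr)$, then
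\begin{equation}
\label{eq-tail}
\mathbb P\left(U\ge 2t\sqrt r\,x\right)\le e^{-t x_+^2}\qquad\text{for all }x\in\mathbb R.
\end{equation}

\section{Markov types}
\label{sec-types}

This section defines the functions that appear in the bound and relates them to individual paths.

\mypar{Entropy functions} Let $\Sigma$ be the compact set of nonnegative $N\times N$ matrices $\theta$ whose entries sum to one and satisfy $\theta_{ij}=0$ whenever $P_{ij}=0$. Let\footnote{In~\cite{BMV}, $\theta$ is supported on the edges of the graph. If some edge has $P_{ij}=0$, a matrix with $\theta_{ij}>0$ has infinite relative entropy, so omitting it does not change the optimization problem~\eqref{eq-opt}.}
\[
\Delta=\Big\{\theta\in\Sigma:\ \sum_j\theta_{ij}=\sum_j\theta_{ji}\ \text{ for all }i\in V\Big\}.
\]
For $\theta\in\Sigma$, define the entropy, the relative entropy, and one half of the average SNR by
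\[
H(\theta)=-\sum_{i,j}\theta_{ij}\log\frac{\theta_{ij}}{\overline\theta_i},\qquad
D(\theta\|P)=\sum_{i,j}\theta_{ij}\log\frac{\theta_{ij}}{\overline\theta_iP_{ij}},\qquad
R(\theta)=\sum_i\overline\theta_i\frac{\beta_i^2}{2}.
\]
Terms with $\theta_{ij}=0$ are omitted, here and below. The functions $H$ and $R$ are nonnegative. All three are continuous on $\Sigma$, because $H(\theta)=\sum_i\overline\theta_i\log\overline\theta_i-\sum_{i,j}\theta_{ij}\log\theta_{ij}$ and
\begin{equation}
\label{eq-H-plus-D}
H(\theta)+D(\theta\|P)=-\sum_{i,j}\theta_{ij}\log P_{ij}.
\end{equation}

\mypar{Paths and their types} Let $\mathcal S_t$ be the set of paths $s=(s_1,\ldots,s_{t+1})$ with $P_{s_ks_{k+1}}>0$ for $1\le k\le t$. The state at time $t+1$ is included so that exactly one transition begins at each observation time.

\begin{definition}[Markov type]
The type of $s\in\mathcal S_t$ is the matrix $\theta^s\in\Sigma$ with entries
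\[
\theta^s_{ij}=\frac1t\,\big|\{1\le k\le t:\ s_k=i,\ s_{k+1}=j\}\big|.
\]
We abbreviate $H_s=H(\theta^s)$, $D_s=D(\theta^s\|P)$ and $R_s=R(\theta^s)$.
\end{definition}

The definition and~\eqref{eq-H-plus-D} give
\begin{equation}
\label{eq-path}
\sum_{k=1}^t\beta_{s_k}^2=2tR_s,\qquad
\mathbb P_1\big((S_1,\ldots,S_{t+1})=s\big)\le\prod_{k=1}^tP_{s_ks_{k+1}}=e^{-t(H_s+D_s)}.
\end{equation}
The numbers of times that a path leaves and enters a node differ by at most one, so
\begin{equation}
\label{eq-balance}
\Big|\sum_j\theta^s_{ij}-\sum_j\theta^s_{ji}\Big|\le\frac1t\qquad\text{for all }i\in V.
\end{equation}
The following standard inequality is all the counting that we need.

\begin{lemma}
\label{lemma-count}
For every $t\ge1$,
\[
\sum_{s\in\mathcal S_t}e^{-tH_s}\le M_t:=N(t+1)^{N^2}.
\]
\end{lemma}

\begin{proof}
Fix a type $\theta$, and let $Q$ be a stochastic matrix with $Q_{ij}=\theta_{ij}/\overline\theta_i$ whenever $\overline\theta_i>0$. If $s$ has type $\theta$, then $e^{-tH_s}=\prod_{k=1}^tQ_{s_ks_{k+1}}$, which is the probability that the chain $Q$ started at $s_1$ follows $s$. Hence the paths with a given type and a given first state contribute at most one to the sum. There are at most $(t+1)^{N^2}$ types and $N$ first states.
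\end{proof}

\section{Lower bound on $\zeta$}
\label{sec-bound}

For $\theta\in\Delta$ and $\xi\in\mathbb R^N$, put $J_\theta(\xi)=\sum_{i:\overline\theta_i>0}\xi_i^2/(2\overline\theta_i)$ if $\xi_i=0$ whenever $\overline\theta_i=0$, and $J_\theta(\xi)=+\infty$ otherwise.

\begin{theorem}[{\cite[Theorem~8]{BMV}}]
\label{theorem-main}
Let $\underline\zeta$ be the optimal value of
\begin{equation}
\label{eq-opt}
\begin{array}{ll}
\underset{\theta,\,\xi}{\mathrm{minimize}} & \displaystyle D(\theta\|P)+\sum_{i:\overline\theta_i>0}\frac{\overline\theta_i}{2}\left(\beta_i-\frac{\xi_i}{\overline\theta_i}\right)^2\\[3ex]
\mathrm{subject\ to} & H(\theta)\ge J_\theta(\xi),\quad\theta\in\Delta,\quad\xi\in\mathbb R^N.
\end{array}
\end{equation}
Then $\zeta\ge\underline\zeta$ for every $\alpha\in(0,1)$.
\end{theorem}

Subsection~\ref{subsec-interpretation} explains the choice of the test, and Subsection~\ref{subsec-proof} gives the proof.

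\subsection{Interpretations}
\label{subsec-interpretation}

\mypar{A false alarm budget for each path} The authors of~\cite{BMV} read~\eqref{eq-opt} as a search for the behavior most likely under $\mathcal H_1$ among those that noise alone can produce. Our test turns this reading into a decision rule. By Lemma~\ref{lemma-count}, we can afford to give path $s$ a false alarm probability slightly below $e^{-tH_s}$. Measured in standard deviations, this puts the threshold of its matched filter near $\sqrt{2tH_s}$, while a walk along $s$ shifts the output by $\sqrt{2tR_s}$. For a miss to occur, the walk must take a path of some type $\theta$, at exponential cost $D(\theta\|P)$. The noise must then cancel the excess of the shift over the threshold, at cost $(\sqrt{R(\theta)}-\sqrt{H(\theta)})_+^2$. These two costs correspond to the two terms in~\eqref{eq-opt}.

\mypar{Why the threshold depends on the path} With a common threshold, the union bound would replace $H_s$ by $h=\lim_t t^{-1}\log|\mathcal S_t|$. The same computation would then give exponent zero whenever $\sum_i\pi_i\beta_i^2/2\le h$. In contrast, $\underline\zeta$ is positive as soon as $\sum_i\pi_i\beta_i^2/2$ exceeds the entropy rate of the walk (Proposition~\ref{prop-convex}). For a walk on the complete graph that rarely moves, $h=\log N$ while the entropy rate is close to zero.

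\subsection{Proof of Theorem~\ref{theorem-main}}
\label{subsec-proof}

Put $\epsilon_t=t^{-1/2}$, and for $s\in\mathcal S_t$ let $Y_s=\sum_{k=1}^t\beta_{s_k}X_{s_k,k}$. Consider the test that decides $\mathcal H_0$ exactly on the event
\begin{equation}
\label{eq-test}
A_t=\left\{Y_s\le2t\sqrt{R_s}\sqrt{H_s+\epsilon_t}\ \text{ for all }s\in\mathcal S_t\right\}.
\end{equation}

\mypar{Step 1: Probability of false alarm} A path with $R_s=0$ has $Y_s=0$ and never violates its inequality in~\eqref{eq-test}. For any other path, $Y_s\sim\mathcal N(0,2tR_s)$ under $\mathcal H_0$, by~\eqref{eq-path}. The union bound, \eqref{eq-tail} and Lemma~\ref{lemma-count} give
\begin{equation}
\label{eq-false-alarm}
\mathbb P_0(A_t^{\mathrm c})\le\sum_{s\in\mathcal S_t}e^{-t(H_s+\epsilon_t)}\le M_te^{-\sqrt t}\longrightarrow0.
\end{equation}
Thus $P^\alpha_{\mathrm{miss},t}\le\mathbb P_1(A_t)$ for all large $t$.

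\mypar{Step 2: Probability of a miss} Under $\mathcal H_1$, condition on $(S_1,\ldots,S_{t+1})=s$. Then $2tR_s-Y_s\sim\mathcal N(0,2tR_s)$, and on $A_t$ we have
\[
2tR_s-Y_s\ge2t\sqrt{R_s}\left(\sqrt{R_s}-\sqrt{H_s+\epsilon_t}\right).
\]
By~\eqref{eq-tail}, the conditional probability of $A_t$ is at most $e^{-t(\sqrt{R_s}-\sqrt{H_s+\epsilon_t})_+^2}$. This also holds when $R_s=0$, since the bound is then one. Define
\[
F(\theta,\epsilon)=D(\theta\|P)+\left(\sqrt{R(\theta)}-\sqrt{H(\theta)+\epsilon}\right)_+^2,\qquad
m_t=\min_{s\in\mathcal S_t}F(\theta^s,\epsilon_t).
\]
Averaging over $s$ with~\eqref{eq-path}, and using Lemma~\ref{lemma-count} again, we get
\begin{equation}
\label{eq-miss}
\mathbb P_1(A_t)\le\sum_{s\in\mathcal S_t}e^{-tH_s}\,e^{-tF(\theta^s,\epsilon_t)}\le M_te^{-tm_t}.
\end{equation}
Since $M_t$ is polynomial in $t$, it follows that $\zeta\ge\liminf_tm_t$.

\mypar{Step 3: Passing to the limit} As $\Sigma$ is compact, there is a subsequence along which $m_t$ tends to its lower limit and types attaining $m_t$ converge to some $\theta\in\Sigma$. By~\eqref{eq-balance}, $\theta\in\Delta$. By continuity of $F$ on $\Sigma\times[0,1]$, $\liminf_tm_t=F(\theta,0)$.

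It remains to check that $F(\theta,0)\ge\underline\zeta$ for every $\theta\in\Delta$. Let $c=1$ if $R(\theta)\le H(\theta)$ and $c=\sqrt{H(\theta)/R(\theta)}$ otherwise, and set $\xi_i=c\,\overline\theta_i\beta_i$. Then $J_\theta(\xi)=c^2R(\theta)\le H(\theta)$, so $(\theta,\xi)$ is feasible in~\eqref{eq-opt}. Its objective value is
\[
D(\theta\|P)+(1-c)^2R(\theta)=F(\theta,0).
\]
Therefore $\zeta\ge\liminf_tm_t\ge\underline\zeta$. \hfill$\square$

\mypar{Remarks} The test~\eqref{eq-test} depends on $P$ only through its zero pattern. A single test thus attains the respective bounds $\underline\zeta$ for all walks with the same allowed transitions. The proof also made no use of irreducibility, aperiodicity or the initial distribution.

In~\cite{BMV}, $\zeta$ is identified with the decay rate of the likelihood ratio under $\mathcal H_0$, both almost surely and in expectation. The bound for these two rates can be read off from~\eqref{eq-false-alarm} and~\eqref{eq-miss} without that identification, as shown in the Appendix.

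\begin{corollary}
\label{cor-LR}
Let $L_t$ be the likelihood ratio of $\mathcal H_1$ to $\mathcal H_0$ for the observations up to time $t$. Then
\[
\liminf_{t\to\infty}-\frac1t\log L_t\ge\underline\zeta\quad\mathbb P_0\text{-almost surely},\qquad
\liminf_{t\to\infty}-\frac1t\mathbb E_0[\log L_t]\ge\underline\zeta.
\]
\end{corollary}

\section{Convexity of $\underline\zeta$}
\label{sec-convexity}

This section is not needed for Theorem~\ref{theorem-main}. It shows that the function $F$ also leads quickly to the threshold condition and the convex program of~\cite{BMV}. Define $\theta^\circ\in\Delta$ by $\theta^\circ_{ij}=\pi_iP_{ij}$. Then $H(\theta^\circ)$ is the entropy rate of the walk, and $R(\theta^\circ)=\sum_i\pi_i\beta_i^2/2$.

\begin{proposition}
\label{prop-convex}
The optimal value of~\eqref{eq-opt} has the following properties.
\begin{enumerate}
\item $\underline\zeta=\min_{\theta\in\Delta}F(\theta,0)$.
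\item $\underline\zeta=0$ if $H(\theta^\circ)\ge R(\theta^\circ)$, and $\underline\zeta>0$ otherwise.
\item If $H(\theta^\circ)<R(\theta^\circ)$, then $\underline\zeta$ is the minimum over $\Delta$ of the convex function
\[
\widetilde F(\theta)=-\sum_{i,j}\theta_{ij}\log P_{ij}+R(\theta)-2\sqrt{R(\theta)H(\theta)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1) The minimum exists by compactness, and Step~3 shows that it is at least $\underline\zeta$. Conversely, let $(\theta,\xi)$ be feasible in~\eqref{eq-opt}. For the indices with $\overline\theta_i>0$, put $u_i=\beta_i(\overline\theta_i/2)^{1/2}$ and $v_i=\xi_i(2\overline\theta_i)^{-1/2}$. Then $\|u\|^2=R(\theta)$ and $\|v\|^2\le H(\theta)$. The objective equals $D(\theta\|P)+\|u-v\|^2$, which is at least $F(\theta,0)$ by the triangle inequality.

2) The quantity $D(\theta\|P)$ is an average, with weights $\overline\theta_i$, of relative entropies between probability vectors. It is therefore nonnegative, and it vanishes exactly when $\theta_{ij}=\overline\theta_iP_{ij}$ for all $i,j$. For $\theta\in\Delta$, summing these equations over $i$ shows that $\overline\theta$ is stationary for $P$, so $\theta=\theta^\circ$. Thus the minimum in part~1 is nonnegative, and it is zero exactly when $F(\theta^\circ,0)=0$, that is, when $H(\theta^\circ)\ge R(\theta^\circ)$.

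3) Joint convexity of $(x,y)\mapsto x\log(x/y)$ makes $H$ concave and $D(\cdot\|P)$ convex. Since $R$ is linear, $2\sqrt{RH}=\inf_{a>0}(aR+H/a)$ is an infimum of concave functions, and so $\widetilde F$ is convex. By~\eqref{eq-H-plus-D},
\[
\widetilde F(\theta)=D(\theta\|P)+\left(\sqrt{R(\theta)}-\sqrt{H(\theta)}\right)^2\ge F(\theta,0),
\]
with equality when $H(\theta)\le R(\theta)$. If $\theta\in\Delta$ has $H(\theta)>R(\theta)$, the segment from $\theta$ to $\theta^\circ$ contains a point $\theta'\in\Delta$ with $H(\theta')=R(\theta')$. Convexity and $D(\theta^\circ\|P)=0$ then give
\[
\widetilde F(\theta')=D(\theta'\|P)\le D(\theta\|P)=F(\theta,0).
\]
Hence $\widetilde F$ and $F(\cdot,0)$ have the same minimum over $\Delta$.
\end{proof}

\section{Conclusion}
\label{sec-conclusion}

We proved the error exponent bound of~\cite{BMV} by means of a scan test whose thresholds follow the empirical entropy of the paths. The same sum $\sum_se^{-tH_s}$ controls the probability of false alarm and the probability of a miss. The large deviations principle of~\cite{BMV} carries additional information, which we have not reproved: it shows that $\underline\zeta$ is the exact rate in the model with independent paths. The inequality $\zeta\ge\underline\zeta$ does not require it.

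\section*{Appendix}

\mypar{Proof of Corollary~\ref{cor-LR}}
Since $\mathbb E_0[L_t1_{A_t}]=\mathbb P_1(A_t)$, Markov's inequality together with~\eqref{eq-false-alarm} and~\eqref{eq-miss} gives
\[
\mathbb P_0\left(L_t>e^{-t(m_t-\epsilon_t)}\right)\le\mathbb P_0(A_t^{\mathrm c})+e^{t(m_t-\epsilon_t)}\,\mathbb P_1(A_t)\le2M_te^{-\sqrt t}.
\]
The right-hand side is summable. By the Borel--Cantelli lemma, almost surely $-t^{-1}\log L_t\ge m_t-\epsilon_t$ for all large $t$. Step~3 showed that $\liminf_tm_t\ge\underline\zeta$, which proves the first claim.

For the second claim, let $T_t=(L_t-\log L_t)/t$. Then $T_t\ge0$, and the first claim gives $\liminf_tT_t\ge\underline\zeta$ almost surely. Since $\mathbb E_0[L_t]=1$, Fatou's lemma yields
\[
\liminf_{t\to\infty}-\frac1t\mathbb E_0[\log L_t]=\liminf_{t\to\infty}\mathbb E_0[T_t]\ge\underline\zeta.
\]
This completes the proof. \hfill$\square$

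\begin{thebibliography}{99}

\bibitem{Agaskar15}
A.~Agaskar and Y.~M. Lu, ``Optimal detection of random walks on graphs: Performance analysis via statistical physics,'' arXiv:1504.06924, 2015.

\bibitem{BMV}
D.~Bajovi\'c, J.~M.~F. Moura, and D.~Vukobratovi\'c, ``Detecting random walks on graphs with heterogeneous sensors,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019, doi:10.1109/TIT.2019.2907528. Numbering refers to arXiv:1707.06900.

\bibitem{Zig77}
K.~Sh. Zigangirov, ``Potential possibilities of detection of random paths,'' \emph{Probl. Peredachi Inf.}, vol.~13, no.~2, pp.~72--82, 1977.

\bibitem{Burnashev81}
M.~V. Burnashev, ``On a statistical problem connected with a random walk,'' \emph{Teor. Veroyatnost. i Primenen.}, vol.~26, no.~3, pp.~564--573, 1981.

\bibitem{Bajovic17}
D.~Bajovi\'c, K.~He, L.~Stankovi\'c, D.~Vukobratovi\'c, and V.~Stankovi\'c, ``Optimal detection and error exponents for hidden multi-state processes via random duration model approach,'' arXiv:1712.09061, 2017.

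\bibitem{ACHZ}
E.~Arias-Castro, E.~J. Cand\`es, H.~Helgason, and O.~Zeitouni, ``Searching for a trail of evidence in a maze,'' \emph{Ann. Statist.}, vol.~36, no.~4, pp.~1726--1757, 2008.

\bibitem{LPP}
N.~Lev, R.~Peled, and Y.~Peres, ``Separating signal from noise,'' arXiv:1312.6843, 2013.

\bibitem{BarronCover}
A.~R. Barron and T.~M. Cover, ``Minimum complexity density estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~4, pp.~1034--1054, 1991.

\bibitem{DumbgenSpokoiny}
L.~D\"umbgen and V.~G. Spokoiny, ``Multiscale testing of qualitative hypotheses,'' \emph{Ann. Statist.}, vol.~29, no.~1, pp.~124--152, 2001.

\bibitem{Hoeffding}
W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, pp.~369--401, 1965.

\bibitem{Davisson81}
L.~D. Davisson, G.~Longo, and A.~Sgarro, ``The error exponent for the noiseless encoding of finite ergodic Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~4, pp.~431--438, 1981.

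\bibitem{Csiszar98}
I.~Csisz\'ar, ``The method of types,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, pp.~2505--2523, 1998.

\end{thebibliography}

\end{document}
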